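\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Determining the Spin of Dark Matter\\ from Correlated Recoils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that correlations among the successive nuclear recoils of one heavy dark matter particle determine its spin, without prior knowledge of its couplings. We consider an unpolarized particle of any spin that scatters on spin-0 nuclei through an arbitrary velocity-independent Born amplitude. We prove that either the recoils are uncorrelated, or no other spin can reproduce their correlations with any such amplitude. For generic couplings, two- and three-recoil correlations suffice, with no polarized target and no readout of recoil directions. For the higher spin couplings of Jenks et al., the angular correlation of two recoils is $(2s+1)P_s^2$ for spin $s$ and $(s+1)P_s^2+(P_s^1)^2/(s+1)$ for spin $s+1/2$. A supersymmetric multiplet gives a combination of the same two functions. The method requires dark matter that scatters several times in a detector.
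\end{abstract}

\noindent Keywords: dark matter, higher spin, multiple scattering, supersymmetry

\tableofcontents

\section{Introduction}
\label{sec:intro}

Cosmological data fix the abundance of dark matter to about one percent \cite{Planck}, but leave its spin open. Candidates with spin greater than one can be produced gravitationally \cite{HSDM} or arise as composite states \cite{Gondolo2}. It is therefore important to know whether a discovery could be followed by a measurement of the spin.

Direct detection has been proposed for this purpose in several forms. Recoil directions can separate spin 0 from spins $1/2$ and 1 among renormalizable single-mediator models \cite{Catena1}. Polarized targets can separate particular fermionic and vector models \cite{Chiang,Catena2}. Jenks, Koutrolikos, McDonough, Alexander and Gates \cite{Jenks} extended the polarized analysis to every spin. For one family of couplings, they found that the angular pattern separates spin $s$ from spin $s+1/2$, and that a factor $E_R^{2s}$ in the recoil spectrum gives $s$. The effective theory for arbitrary spin was developed in \cite{Gondolo1,Gondolo2}, and the electromagnetic multipoles of spin $3/2$ were recently studied in \cite{Ibarra}.

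These analyses use one recoil per particle, and the spin they infer depends on the interaction that is assumed. For example, a scalar with derivative couplings also gives a factor $E_R^{2s}$. Moreover, the Legendre polynomials that signal higher spin in cosmological collider physics \cite{AHM,LBP,Rilles} are present in the amplitudes of \cite{Jenks}, but were found there to be washed out by the integral over halo velocities.

In this work we use several recoils of the same particle. Very heavy dark matter with a large cross section leaves a straight track of recoils \cite{MIMP,Review}, from which its velocity can be reconstructed \cite{Astrometry}. Each collision changes the spin state of the particle, and the next collision analyzes that state. The observable we study is
\begin{equation}
C_N=\frac{\text{density of $N$ nearby recoils on one track}}{\text{product of the $N$ single-recoil densities}} .
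\label{eq:Cdef}
\end{equation}
Our main result, Theorem~\ref{thm:main}, covers all velocity-independent Born amplitudes on spin-0 nuclei. If $C_2$ is not identically one, then the $C_N$ at a single recoil energy fix the spin exactly. They exclude every lower spin and every higher spin, and so also decide between boson and fermion. No form factor, mediator or halo model is assumed. Theorem~\ref{thm:three} shows that $C_2$ and $C_3$ are generically enough, even without recoil directions. To our knowledge this is the first direct detection method that bounds the spin from both sides with the couplings left free.

We also compute the correlations for the couplings of \cite{Jenks}. The Legendre polynomials reappear as functions of the angle between two recoils, where no halo average can remove them. The result extends to the supersymmetric multiplet considered in that work.

Section~\ref{sec:origins} recalls the origins of the method, and Section~\ref{sec:setup} states the assumptions and derives $C_N$. Section~\ref{sec:HS} treats higher spin bosons and fermions. Section~\ref{sec:det} gives the general results, and Section~\ref{sec:susy} the supersymmetric case. We discuss the limitations in Section~\ref{sec:disc}. The longer proofs are in the appendices.

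\section{Origins in Double Scattering and Angular Correlations}
\label{sec:origins}

The use of one collision to polarize a particle and a second to analyze it goes back to Mott \cite{Mott}. The same principle underlies angular correlations in nuclear decay cascades \cite{Hamilton,Yang,BR}. Two successive radiations, linked by an intermediate state of spin $j$, are correlated as
\begin{equation}
\sum_{k\le 2j}A_kP_k(\cos\theta).
\end{equation}
The highest polynomial observed gives a lower bound on $j$. It gives no upper bound, because the higher coefficients may vanish for dynamical reasons. To assign a spin, one normally adds information on the multipolarity of the transitions.

Azimuthal spin tests at colliders \cite{Buckley,Boudjema} have the same one-sided character. So do dimension witnesses based on the dynamics or sequential measurement of a quantum system \cite{Wolf,Sohbi}.

We obtain the upper bound from correlations of more than two recoils. These measure products of spin multipoles, and the rule for multiplying two multipoles depends on $j$. A particle of higher spin can thus imitate a pair correlation, but we will show that it cannot imitate the whole track.

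\section{Dark Matter of Arbitrary Spin in the Multi-Scatter Regime}
\label{sec:setup}

\subsection{The Scattering Amplitude}

Let the dark matter have spin $j$ and spin operator $\vec S$. We write
\begin{equation}
D=2j+1,\qquad \lambda=j(j+1),\qquad \tau(X)=\frac1D\Tr X .
\end{equation}
Our assumptions are as follows.
\begin{enumerate}
\item[(i)] There is one species, and it arrives unpolarized. It is so much heavier than the nucleus that its velocity $\vec v$ is constant along a track.
\item[(ii)] It scatters elastically on spin-0 nuclei of mass $m_N$, such as $^{40}$Ar.
\item[(iii)] The amplitude is a rotationally invariant Born amplitude $V(\vec q\,)$ that depends on the recoil momentum $\vec q$ but not otherwise on $\vec v$.
\end{enumerate}
Assumption (iii) describes the leading order in the dark matter velocity. It allows any Hermitian potential built from $\vec S$ and the relative position. In particular it includes every combination of the coherent operators $\mathcal O_{M,s,s}$ of \cite{Gondolo1}, with arbitrary functions of $q$ as coefficients.

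Rotations about $\hat q$ commute with $V(\vec q\,)$. Hence $V$ is diagonal in the eigenbasis $|m;\hat q\rangle$ of $\vec S\cdot\hat q$:
\begin{equation}
V(\vec q\,)=g(q)\,M(\hat q),\qquad
M(\hat q)=\sum_{m=-j}^{j}a_m\,|m;\hat q\rangle\langle m;\hat q| .
\label{eq:V}
\end{equation}
We choose $g>0$ so that $\tau(M^\dagger M)=1$, and suppress the dependence of $a_m$ on $q$. Hermiticity, $V(\vec q\,)^\dagger=V(-\vec q\,)$, gives $a_{-m}=a_m^*$. The $a_m$ are otherwise arbitrary. The relative scattering probability of each spin state is given by
\begin{equation}
W(\hat q)=M^\dagger M=MM^\dagger=w(\vec S\cdot\hat q),\qquad w(m)=|a_m|^2=w(-m).
\label{eq:W}
\end{equation}
We call a choice of $j$ and $\{a_m\}$ a \emph{model}.

The single-recoil rate depends only on $\tau(V^\dagger V)=g^2$. A scalar with amplitude $g(q)$ therefore gives the same rate at every energy and angle. On these targets, isolated recoils carry no information on the spin.

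\subsection{Recoil Correlations Along a Track}

A recoil of energy $E_R=q^2/2m_N$ makes an angle $\alpha$ with the track, where
\begin{equation}
\cos\alpha=\frac{v_{\min}}{v},\qquad v_{\min}=\frac{q}{2m_N}.
\label{eq:kin}
\end{equation}
Let $\phi$ be its azimuth, and $n_T$ the number density of nuclei. A particle with spin density matrix $\rho$ produces this recoil within a length $dx$ with probability $\Tr(V\rho V^\dagger)\,d\nu\,dx$, where
\begin{equation}
d\nu=\frac{n_T\,q\,dq\,d\phi}{4\pi^2v^2}.
\end{equation}
It is then left in a state proportional to $\mathcal V\rho\equiv V\rho V^\dagger$. If we sum over all recoil histories, the state evolves as
\begin{equation}
\frac{d\rho}{dx}=\mathcal L\rho=-i[H,\rho]+\int d\nu\,\Big(V\rho V^\dagger-\tfrac12\{V^\dagger V,\rho\}\Big).
\end{equation}
Here $H$ describes any precession between collisions. Since $V$ commutes with $V^\dagger$, we have $\mathcal L\one=0$, and the flux stays unpolarized.

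This is a quantum counting process \cite{SD}. The mean number per track of recoil sequences $\vec q_1,\dots,\vec q_N$ at positions $x_1<\dots<x_N$, whatever other recoils occur, is
\begin{equation}
\tau\Big(\mathcal V_N\,e^{(x_N-x_{N-1})\mathcal L}\cdots\mathcal V_2\,e^{(x_2-x_1)\mathcal L}\,\mathcal V_1\one\Big)\prod_i d\nu_i\,dx_i .
\label{eq:joint}
\end{equation}
We divide by the single-recoil densities and take the separations small compared with the mean free path and the precession length. This gives
\begin{equation}
C_N(\hat q_1,\dots,\hat q_N)=\tau\big(M_1^\dagger\cdots M_N^\dagger M_N\cdots M_1\big),\qquad M_i=M(\hat q_i),
\label{eq:CN}
\end{equation}
with corrections linear in the separations. The factor $g$ has cancelled, as do efficiencies that act independently on each recoil.

We assume that the detector is thick enough to register each crossing particle and to measure its velocity, as in \cite{Astrometry}. The $C_N$ are then measured at known $\vec v$, and the halo distribution drops out. We need only that the observed speeds fill some interval above $v_{\min}$.

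Unless stated otherwise, all $N$ recoils have the same energy. By \eqref{eq:kin} their directions then lie on one cone, whose opening angle varies with $v$. At fixed azimuths, $C_N$ is a trigonometric polynomial in $\alpha$, so an interval of speeds determines it for all $\alpha$. Any three directions lie on some cone. By rotational invariance, \emph{the data determine $C_N$ whenever the $\hat q_i$ take at most three distinct values}. These are the only configurations we will use.

Let $t_k$, $0\le k<D$, be the monic orthogonal polynomials for the uniform weight on $m=-j,\dots,j$. Let $h_k=\tau\big(t_k(S_z)^2\big)$, and expand $w=\sum_k\hat w_kt_k$. Appendix~\ref{app:multipoles} gives
\begin{equation}
C_2=\tau(W_1W_2)=\sum_{k\ \rm even}A_kP_k(\cos\theta),\qquad A_k=\hat w_k^2h_k,\qquad A_0=1,
\label{eq:C2}
\end{equation}
where $\cos\theta=\hat q_1\cdot\hat q_2$. We write $K$ for the degree of $C_2$ in $\cos\theta$. It equals the degree of the polynomial $w$, so $K<D$. In particular, $C_2\equiv1$ if and only if $w$ is constant.

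\section{Recoil Pairs from Higher Spin Dark Matter}
\label{sec:HS}

We first apply \eqref{eq:CN} to the interactions of \cite{Jenks}. There a vector mediator $G_\nu$ of mass $m_G$ couples to the nucleus, and all tensor indices of the dark matter field are contracted with derivatives of $G_\nu$. On a spin-0 nucleus at leading order in $v$, only the time component of the nuclear vector current contributes. We take $s\ge1$.

\subsection{Bosons}

For a complex spin-$s$ field $\sigma$, the coupling is
\begin{equation}
\mathcal L_{\rm int}\propto \frac{i}{\Lambda^{2s}}\,
\Big(\sigma^{\dagger\,\mu_1\dots\mu_s}\overleftrightarrow{\partial_\nu}\,\sigma^{\mu_{s+1}\dots\mu_{2s}}\Big)\,\partial_{\mu_1}\cdots\partial_{\mu_{2s}}G^\nu .
\label{eq:LB}
\end{equation}
In the non-relativistic limit, each polarization tensor enters as $\varepsilon_{i_1\dots i_s}q_{i_1}\cdots q_{i_s}$. This contraction is invariant under rotations about $\hat q$, so it selects the $m=0$ component along $\hat q$. Therefore
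\begin{equation}
g(q)\propto\frac{q^{2s}F(q)}{q^2+m_G^2},\qquad M(\hat q)=\sqrt{2s+1}\;|0;\hat q\rangle\langle0;\hat q| ,
\end{equation}
where $F$ is the nuclear form factor. The factor $g^2$ contains the $E_R^{2s}$ law of \cite{Jenks}. The Legendre polynomials of that work are matrix elements of $M$ between states of zero helicity.

Each collision leaves the particle in the state $|0;\hat q\rangle$, whatever its earlier polarization. Since $|\langle0;\hat q_2|0;\hat q_1\rangle|=|P_s(\cos\theta)|$, we find
\begin{equation}
\boxed{\;C_2^{(s)}=(2s+1)\,P_s(\cos\theta)^2\;}
\label{eq:boson}
\end{equation}
Here $M$ does not depend on $q$, so the two recoils may have different energies.

\subsection{Fermions}

For a field $\psi$ of spin $j=s+1/2$, the vector coupling is
\begin{equation}
\mathcal L_{\rm int}\propto\frac{1}{\Lambda^{2s}}\,
\bar\psi^{\mu_1\dots\mu_s}\gamma^\nu\psi^{\mu_{s+1}\dots\mu_{2s}}\,\partial_{\mu_1}\cdots\partial_{\mu_{2s}}G_\nu .
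\label{eq:LF}
\end{equation}
The axial coupling also present in \cite{Jenks} is suppressed by $v$ on a spin-0 nucleus. Contraction with $\vec q$ again selects zero projection for the tensor indices, and leaves the spinor index free. The states $m=\pm1/2$ contribute with equal Clebsch--Gordan coefficients, so
\begin{equation}
M(\hat q)=\sqrt{s+1}\sum_{m=\pm1/2}|m;\hat q\rangle\langle m;\hat q| .
\end{equation}
The pair correlation is $(s+1)\big(|d^j_{1/2,1/2}|^2+|d^j_{-1/2,1/2}|^2\big)$. With $z=\cos\theta$, the Wigner functions obey \cite{VMK}
\begin{equation}
|d^j_{\pm1/2,1/2}|^2=\frac{1\pm z}{2}\,\frac{(P'_{s+1}\mp P'_s)^2}{(s+1)^2}.
\end{equation}
Hence
\begin{equation}
C_2^{(s+1/2)}=\frac{(P'_{s+1})^2+(P'_s)^2-2zP'_{s+1}P'_s}{s+1}.
\label{eq:fermion0}
\end{equation}
Using $P'_{s+1}-zP'_s=(s+1)P_s$ and $(P_s^1)^2=(1-z^2)(P_s')^2$, we obtain
\begin{equation}
\boxed{\;C_2^{(s+1/2)}=(s+1)\,P_s(\cos\theta)^2+\frac{P_s^1(\cos\theta)^2}{s+1}\;}
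\label{eq:fermion}
\end{equation}

\subsection{Features of the Signal}

Equations \eqref{eq:boson} and \eqref{eq:fermion} contain no free parameter. They have the following properties.
\begin{enumerate}
\item {\bf The value of $s$.} Both have degree $K=2s$. A scalar gives $C_2=1$, however its recoil spectrum is tuned.
\item {\bf Boson or fermion.} The bosonic correlation vanishes at $s$ angles in $(0,\pi)$, and equals $2s+1$ at $\theta=0$. The fermionic one never vanishes, since the zeros of $P_s$ are simple, and equals $s+1$ at $\theta=0$.
\item {\bf Size.} The effect is of order one, and part of it survives in a simple count of nearby pairs.
\end{enumerate}
To illustrate the last point, take $s=1$, a heavy mediator and $F=1$. Then $C_2=1+2P_2(\cos\theta)$, and $y=\cos\alpha$ has the distribution $6y^5$ on $[0,1]$, for which $\langle P_2(y)\rangle=5/8$. The number of nearby pairs exceeds that for independent recoils by the factor
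\begin{equation}
1+2\langle P_2(y)\rangle^2=\frac{57}{32}\simeq1.78 .
\end{equation}
In an ideal detector with a known single-recoil rate, this excess equals three Poisson standard deviations once about 15 uncorrelated pairs are expected. Measuring the shape of $C_2$ would need more.

\section{Spin Determination with Unknown Couplings}
\label{sec:det}

We now drop any assumption on the form of the $a_m$. The true model and all competing models are required only to satisfy (i)--(iii).

\subsection{With Recoil Directions}

\begin{theorem}
\label{thm:main}
Assume {\rm(i)--(iii)}.
\begin{enumerate}
\item[(a)] If $C_2\equiv1$ at every energy, the tracks have exactly the statistics of a scalar, and are compatible with every spin.
\item[(b)] Otherwise, fix an energy at which $C_2$ has degree $K\ge2$. Every model that reproduces the $C_N$ with $N\le8K^2$ at that energy has the same spin. If $j\ge K$, the correlations $C_2$ and $C_4$ suffice.
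\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), $V^\dagger V=g^2\one$ for all $\vec q$. The probability of each recoil is independent of the spin state, so the recoils form a Poisson process. A particle of any spin with $V=g\one$ gives the same process.

For (b), consider four recoils, two along $\hat q_1$ followed by two along $\hat q_2$. Equations \eqref{eq:W} and \eqref{eq:CN} give
\begin{equation}
C_4(\hat q_1,\hat q_1,\hat q_2,\hat q_2)=\tau(W_1^2W_2^2)=\sum_kB_kP_k(\cos\theta).
\end{equation}
If $D>2K$, then $w^2$ is a polynomial of degree $2K$ with leading coefficient $\hat w_K^2$. Thus $B_{2K}=\hat w_K^4h_{2K}=A_K^2\,h_{2K}/h_K^2$. With the norms \eqref{eq:hk}, this becomes
\begin{equation}
\boxed{\;\frac{B_{2K}}{A_K^2}=\frac{c_{2K}}{c_K^2}\prod_{i=1}^{K}\frac{D^2-(K+i)^2}{D^2-i^2}\;}
\qquad c_k=\frac{(k!)^4}{(2k)!\,(2k+1)!}.
\label{eq:four}
\end{equation}
If $K<D\le2K$, the particle has no multipole of rank $2K$, so $B_{2K}=0$. One factor of the product also vanishes, and \eqref{eq:four} still holds.

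The left side of \eqref{eq:four} is measured, as is $K$. For $D>2K$, each factor on the right is positive and strictly increasing in $D$. A nonzero $B_{2K}$ therefore determines $D$. This is the case $j\ge K$.

If instead $B_{2K}=0$, any two models that fit the data satisfy $K<D,D'\le2K$, and so $1/2<D/D'<2$. In Appendix~\ref{app:window} we show that agreement of their correlations for $N\le8K^2$ forces $D/D'$ to be an integer power of two. Hence $D=D'$.
\end{proof}

The two cases are complementary: on these targets, the spin is determined whenever the tracks differ at all from those of a scalar. Spins 0 and $1/2$ always fall under (a), because $w$ is even. For every $j\ge1$, generic couplings fall under (b).

The conclusion does not rely on infinitely precise data, although there are infinitely many competing spins.

\begin{corollary}
\label{cor:gap}
In case {\rm(b)}, suppose that the observed speeds include some $v\ge\sqrt2\,v_{\min}$. There is a $\delta>0$, depending on the true model, such that every model of a different spin differs by at least $\delta$ in some observable value of $C_N$ with $N\le8K^2$.
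\end{corollary}

The proof is in Appendix~\ref{app:gap}.

\subsection{Without Recoil Directions}

Multi-scatter searches do not usually measure the direction of each recoil. By \eqref{eq:kin}, however, its polar angle follows from its energy and the speed of the track. Such a detector measures the azimuthal averages $\bar C_N(\alpha)$. The addition theorem and \eqref{eq:CN} give
\begin{equation}
\bar C_2(\alpha)=\sum_kA_kP_k(\cos\alpha)^2,\qquad \bar C_3(0)=\tau(W^3).
\label{eq:bar}
\end{equation}
The functions $P_k^2$ have distinct degrees, so they are linearly independent. Thus the speed dependence of $\bar C_2$ and $\bar C_3$ determines every $A_k$, and also $\tau(W^3)$.

\begin{theorem}
\label{thm:three}
Assume {\rm(i)--(iii)}. In each of the following cases, every model that reproduces $\bar C_2$ and $\bar C_3$ at one energy has the true spin.
\begin{enumerate}
\item[(a)] $K=2$. The spin is then the unique solution with $j\ge1$ of
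\begin{equation}
\frac{\big[\bar C_3(0)-1-3A_2\big]^2}{A_2^3}=\frac{5\,(4\lambda-15)^2}{49\,\lambda\,(4\lambda-3)},\qquad \lambda=j(j+1).
\label{eq:three}
\end{equation}
\item[(b)] The couplings are generic. Precisely, for each $j\ge1$ and each even $K$ with $2\le K\le2j$, the statement holds for all $w$ of degree $K$ outside a set of Lebesgue measure zero.
\item[(c)] The true interaction is \eqref{eq:LB} or \eqref{eq:LF}, for any $s\ge1$. For the boson, $\bar C_2$ alone suffices.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:three}. Case (a) includes a monopole together with a nonzero dipole, $V=b_0(q)+ib_1(q)\,\vec q\cdot\vec S$, for every $j\ge1$. Case (c) shows that the signals of Section~\ref{sec:HS} identify the spin against all amplitudes \eqref{eq:V}, and not only within the family of \cite{Jenks}.

\subsection{Polarized Targets}

A purely spin-dependent interaction does not act on spin-0 nuclei. Double scattering can still measure $j$ if the target is polarized. Consider the standard operator $V\propto\vec S\cdot\vec\sigma$ on point-like spin-$1/2$ nuclei. Let the particle cross two thin layers with polarization vectors $\vec\xi_1$ and $\vec\xi_2$, with negligible precession between them.

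For $\rho_N=(1+\vec\xi\cdot\vec\sigma)/2$ we have $\Tr(\sigma_a\rho_N\sigma_b)=\delta_{ab}-i\epsilon_{abc}\xi_c$. The first collision therefore leaves the dark matter in a state proportional to
\begin{equation}
S_aS_b(\delta_{ab}-i\epsilon_{abc}\xi_{1c})=\lambda+\vec\xi_1\cdot\vec S .
\end{equation}
The rate of the second is the expectation value of $S_bS_a(\delta_{ab}-i\epsilon_{abc}\xi_{2c})=\lambda-\vec\xi_2\cdot\vec S$. The normalized coincidence rate is
\begin{equation}
C_2=1-\frac{\vec\xi_1\cdot\vec\xi_2}{3j(j+1)} .
\end{equation}
Reversing one polarization thus measures any $j\ge1/2$. For full polarization the asymmetry has magnitude $4/9$, $1/6$ and $4/45$ for $j=1/2$, 1 and $3/2$. Unlike the theorems above, this result assumes the form of the operator.

\section{The Signal of a Supersymmetric Multiplet}
\label{sec:susy}

Reference \cite{Jenks} also considered a dark sector that fills a multiplet of superspin $s$, with members of spin $s-1/2$, $s$ and $s+1/2$. As in the rate computed there, we keep the couplings \eqref{eq:LB} and \eqref{eq:LF} and omit transitions between members. Each track then belongs to one member. The density of pairs is a sum of three correlations, with non-negative weights set by the abundances, couplings and recoil energies.

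To treat the lowest member, replace $s$ by $s-1$ in \eqref{eq:fermion0} and use $zP'_s-P'_{s-1}=sP_s$. The result is
\begin{equation}
C_2^{(s-1/2)}=s\,P_s^2+\frac{(P_s^1)^2}{s}.
\end{equation}
All three members are therefore described by the same two functions, and they satisfy
\begin{equation}
C_2^{(s)}=(s+1)\,C_2^{(s+1/2)}-s\,C_2^{(s-1/2)} .
\end{equation}
At any fixed pair of energies, the multiplet gives
\begin{equation}
C_2^{\rm SUSY}=a\,P_s(\cos\theta)^2+b\,P_s^1(\cos\theta)^2,\qquad a\ge s^2b\ge0 .
\end{equation}
A general even polynomial of degree $2s$ has $s+1$ coefficients. The multiplet thus predicts $s-1$ linear relations, whatever its abundances and coupling strengths. The coefficient $b$ is nonzero exactly when a fermionic member contributes. This is an analog for recoil pairs of the ``SUSY Rilles'' of \cite{Rilles,Jenks}. It is a consistency test of the multiplet; the uniqueness theorems of Section~\ref{sec:det} apply only to a single species.

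\section{Discussion}
\label{sec:disc}

We have shown that the recoils along a dark matter track can determine the spin of the particle. For velocity-independent Born amplitudes on spin-0 nuclei, the results are as follows.
\begin{enumerate}
\item[] {\bf Two recoils} show whether the tracks carry any spin information. For the couplings of \cite{Jenks}, they give $s$ and the statistics through parameter-free Legendre patterns.
\item[] {\bf Three recoils} fix the spin for generic couplings, without target polarization or recoil directions.
\item[] {\bf Longer sequences}, with directions and of bounded length, fix the spin in every remaining case in which the recoils are correlated.
\end{enumerate}

The main limitation is the need for multiple scattering. One collision in $3$~m of liquid argon requires a nuclear cross section of about $2\times10^{-25}\,{\rm cm}^2$. The flux is about $2\,(10^{18}\,{\rm GeV}/m_\chi)$ particles per square meter per year. Searches by DEAP-3600, XENON1T and LZ have found no such signal \cite{DEAP,XENON,LZ}, and larger detectors will extend them to higher mass \cite{Review}. The Born approximation is doubtful for contact interactions at such cross sections \cite{Digman}, so extended composite states and light mediators are the natural candidates. We do not claim that the TeV-scale benchmark of \cite{Jenks} lies in this regime. We have also not forecast the sensitivity of any detector, and Corollary~\ref{cor:gap} gives no numerical value for $\delta$.

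On the theory side, our proofs do not cover amplitudes in which velocity-dependent terms are important, general interactions with nuclei that carry spin, or general mixtures of species. The counting formalism of Section~\ref{sec:setup} extends to each of these. Whether the spin remains uniquely determined there is an open question.

\appendix

\section{Spin Multipoles}
\label{app:multipoles}

Under rotations, the $D\times D$ matrices decompose into irreducible tensors of ranks $k=0,\dots,2j$. Each rank occurs once, and different ranks are orthogonal under $\tau$. Polynomials in $\vec S$ of degree at most $k$ contain only ranks up to $k$. The $k+1$ independent operators $\one,S_z,\dots,S_z^k$ therefore span the zero components of these ranks. By orthogonality, $t_k(S_z)$ is the zero component of rank $k$.

Its overlap with a rotated copy is proportional to $d^k_{00}=P_k$, so
\begin{equation}
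\tau\big(t_k(\vec S\cdot\hat q_1)\,t_l(\vec S\cdot\hat q_2)\big)=\delta_{kl}\,h_k\,P_k(\cos\theta).
\end{equation}
This proves \eqref{eq:C2}. Only even $k$ occur there because $w$ is even and $t_k$ has parity $(-1)^k$.

The $t_k$ are the monic discrete Chebyshev polynomials, whose norms are \cite[\S2.8]{Szego}
\begin{equation}
h_k=c_k\prod_{i=1}^k(D^2-i^2),
\label{eq:hk}
\end{equation}
with $c_k$ as in \eqref{eq:four}. We also need the power sums
\begin{equation}
\tau(S_z^2)=\frac\lambda3,\qquad \tau(S_z^4)=\frac{\lambda(3\lambda-1)}{15},\qquad \tau(S_z^6)=\frac{\lambda(3\lambda^2-3\lambda+1)}{21}.
\end{equation}
For $t_2=S_z^2-\lambda/3$ they give
\begin{equation}
h_2=\frac{\lambda(4\lambda-3)}{45},\qquad \tau(t_2^3)=\frac{\lambda(4\lambda-3)(4\lambda-15)}{945}.
\label{eq:t2}
\end{equation}

\section{Proofs of Spin Determination}

\subsection{Completion of the Proof of Theorem~\ref{thm:main}}
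\label{app:window}

Consider two models, the second marked by primes, with non-constant $w,w'$ and $D,D'\le2K$. Suppose that their correlations agree for $N\le8K^2$. We show that $D/D'$ is a power of two.

Define $\J_{\hat q}X=M(\hat q)XM(\hat q)^\dagger$, so that $C_N=\tau(\J_{\hat q_N}\cdots\J_{\hat q_1}\one)$.

\paragraph{Step 1: sequences of any length.}
We use a standard argument from the theory of automata \cite{Tzeng}. Fix three directions. The three maps $\J\oplus\J'$ act on a space of dimension $D^2+D'^2\le8K^2$. Let $U_L$ be the span of the images of $\one\oplus\one'$ under products of at most $L$ of these maps. Once $U_{L+1}=U_L$ the sequence is constant, so it is constant from $L=8K^2$ onward. The functional $X\oplus X'\mapsto\tau(X)-\tau(X')$ vanishes on $U_{8K^2}$, and hence on every $U_L$.

It follows that $\tau(\mathcal P\one)$ agrees between the models for every non-commutative polynomial $\mathcal P$ in the maps $\J$ along three directions.

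\paragraph{Step 2: a projector.}
Collinear recoils give $\tau(W^N)$ for all $N$. Both models therefore have the same maximum $w_*=\lim_N\tau(W^N)^{1/N}$. Let $I$ be the set of $m$ with $w(m)=w_*$, and let $Q(\hat q)$ project on the states $|m;\hat q\rangle$ with $m\in I$. The set $I$ is nonempty, proper, and symmetric under $m\to-m$.

The map $\J_{\hat q}$ is diagonal on the matrices $|m;\hat q\rangle\langle n;\hat q|$, with eigenvalues $a_ma_n^*$. Such an eigenvalue has modulus $w_*$ exactly when $m,n\in I$. Choose a polynomial $p$ equal to one on all eigenvalues of $\J$ and $\J'$ of modulus $w_*$, and to zero on their other eigenvalues. In both models, $p(\J_{\hat q})$ is then the map
\begin{equation}
\Q_{\hat q}X=Q(\hat q)\,X\,Q(\hat q).
\end{equation}
So the conclusion of Step 1 also holds for polynomials in the maps $\Q$.

\paragraph{Step 3: small rotations.}
Let $Q=Q(\hat z)$ and $Q^\perp=\one-Q$. For $a=x,y$, let $Q_a=e^{-i\epsilon S_a}Qe^{i\epsilon S_a}$. Denote the corresponding maps by $\Q$ and $\Q_a$. Then
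\begin{equation}
QQ_aQ=Q-Qe^{-i\epsilon S_a}Q^\perp e^{i\epsilon S_a}Q=Q-\epsilon^2\,QS_aQ^\perp S_aQ+O(\epsilon^3).
\end{equation}
As $\epsilon\to0$, the map $\epsilon^{-2}(2\Q-\Q\Q_x\Q-\Q\Q_y\Q)$ therefore tends to
\begin{equation}
\mathcal GX=\tfrac12\big(\Gamma XQ+QX\Gamma\big),\qquad
\Gamma=Q\big(S_+Q^\perp S_-+S_-Q^\perp S_+\big)Q .
\end{equation}
For each $\epsilon$ only three directions are involved. Since $\mathcal G^N\one=\Gamma^N$, we conclude that $\tau(\Gamma^N)=\tau(\Gamma'^N)$ for all $N\ge1$. Thus $\Gamma$ and $\Gamma'$ have the same nonzero eigenvalues, and the multiplicities $r,r'$ of any one of them satisfy
\begin{equation}
r/D=r'/D' .
\label{eq:mult}
\end{equation}

\paragraph{Step 4: multiplicities.}
The operator $\Gamma$ is diagonal in $m$. For $m\in I$, call $n=m\pm1$ an outside neighbor if $|n|\le j$ and $n\notin I$. The matrix elements of $S_\pm$ give
\begin{equation}
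\Gamma_m=\sum_{\text{outside neighbors }n}\frac{D^2-(m+n)^2}{4}.
\end{equation}
Every term is positive. Because $I$ is nonempty and proper, $\Gamma\ne0$.

Suppose that $m$ has one outside neighbor $n$. Then $\Gamma_m$ fixes the pair $\{m,n\}$ up to an overall sign, and each such pair has one member in $I$. The symmetry of $I$ shows that $m\neq0$ and that $-m$ is of the same type. States of this type therefore contribute zero or two to any multiplicity.

Suppose that $m$ has two outside neighbors. Then $\Gamma_m=(D^2-1)/2-2m^2$, which fixes $|m|$. These states also contribute zero or two, unless $m=0$. In that case $\Gamma_0=(D^2-1)/2>D^2/4$ exceeds every other entry, and has multiplicity one.

Hence $r,r'\in\{1,2,4\}$, and \eqref{eq:mult} shows that $D/D'$ is a power of two. \qed

\subsection{Proof of Corollary~\ref{cor:gap}}
\label{app:gap}

Suppose that no such $\delta$ exists. Then there is a sequence of models with $D'\ne D$ whose observable correlations, for $N\le8K^2$, converge uniformly to the true ones.

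If $D'$ is bounded along a subsequence, we may take it constant. The normalized amplitudes $a'_m$ lie in a compact set. A limit point is a model of different spin with the same correlations, which contradicts Theorem~\ref{thm:main}.

So $D'\to\infty$. A speed $v\ge\sqrt2\,v_{\min}$ gives $\alpha\ge\pi/4$, and thus access to all $\theta\le\pi/2$. Both $\tau(W_1W_2)$ and $\tau(W_1^2W_2^2)$ are even in $\cos\theta$, so they converge uniformly at all angles. In particular, each $A'_k$ and $B'_k$ converges to its true value.

Write $W'=Y+Z$, where $Y$ contains the ranks up to $K$. Then
\begin{equation}
\tau(Z^2)=C'_2(\theta=0)-\sum_{k\le K}A'_k\longrightarrow0 .
\end{equation}
Let $T=t_{2K}(S_z)/\sqrt{h_{2K}}$ in the primed model. Its operator norm stays bounded, because the rescaled discrete Chebyshev polynomials tend to the Legendre polynomials. By the Cauchy--Schwarz inequality,
\begin{equation}
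\big|\tau\big((W'^2-Y^2)T\big)\big|\le2\|T\|\sqrt{\tau(Z^2)\,\tau(W'^2)}\longrightarrow0 .
\end{equation}
Now $B'_{2K}=\tau(W'^2T)^2$, while $\tau(Y^2T)^2=A_K'^2h_{2K}/h_K^2$. Therefore $B'_{2K}/A_K'^2\to c_{2K}/c_K^2$. By \eqref{eq:four}, the true ratio is strictly smaller, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:three}}
\label{app:three}

By \eqref{eq:bar}, a competing model has the same $A_k$, and hence the same $K$ and $\tau(W^2)=\sum_kA_k$. If it reproduces $\bar C_3$, it also has the same $\tau(W^3)$. Write
\begin{equation}
W=\one+X,\qquad X=\sum_{k=2,4,\dots,K}u_k\,\frac{t_k(S_z)}{\sqrt{h_k}} .
\end{equation}
The data determine $u_k^2=A_k$ and $\tau(X^3)=\tau(W^3)-1-3\tau(X^2)$.

\paragraph{(a)} For $K=2$ we have $\tau(X^3)=\gamma_ju_2^3$, with $\gamma_j=\tau(t_2^3)/h_2^{3/2}$. Equation \eqref{eq:t2} gives
\begin{equation}
\gamma_j^2=\frac5{49}\Big(4-\frac{15}\lambda\Big)\Big(1-\frac{12}{4\lambda-3}\Big),
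\end{equation}
which is the right side of \eqref{eq:three}. For $j\ge3/2$ both factors are non-negative and increasing, so $\gamma_j^2$ rises strictly from $0$ towards $20/49$. For $j=1$ it equals $1/2>20/49$. Thus $\gamma_j^2$ takes a different value for each $j\ge1$.

\paragraph{(b)} A competitor of spin $j'\ne j$ has $2j'\ge K$ and $u_k'=\eta_ku_k$, with signs $\eta_k$. Fix $j'$ and the signs. Then $\tau(X^3)-\tau(X'^3)$ is a cubic polynomial in the $u_k$. Its coefficient of $u_2^3$ is $\gamma_j-\eta_2\gamma_{j'}$, which is nonzero by (a). Its zero set therefore has measure zero. The union of these sets over the countably many choices of $j'$ and signs also has measure zero.

\paragraph{(c)} The true model has $K=2s$ and $W^2=\kappa W$, with $\kappa=2s+1$ for the boson and $\kappa=s+1$ for the fermion. A competitor has the same first three moments, so $\tau\big(W'(W'-\kappa)^2\big)=0$. Since $W'\ge0$, it equals $\kappa$ times a projector. If that projector has rank $r'$, normalization gives $D'=\kappa r'$.

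The polynomial $w'$ has degree $2s$ and vanishes at $D'-r'$ points. Hence
\begin{equation}
(\kappa-1)\,r'\le2s<\kappa\,r' .
\end{equation}
This forces $r'=1$ for the boson and $r'=2$ for the fermion. In both cases $D'=D$.

It remains to show that $\bar C_2$ suffices for the boson. A competitor must satisfy
\begin{equation}
(2s+1)P_s(\cos\theta)^2=\frac1{D'}\sum_{m,n}w'(m)\,w'(n)\,|d^{j'}_{mn}(\theta)|^2 .
\end{equation}
Let $\mu\ge0$ be the largest $m$ with $w'(m)>0$. All terms on the right are non-negative. So the function \cite{VMK}
\begin{equation}
d^{j'}_{\mu\mu}(\theta)=\cos^{2\mu}(\theta/2)\,P^{(0,2\mu)}_{j'-\mu}(\cos\theta)
\end{equation}
vanishes at all $s$ zeros of $P_s$, which requires $j'-\mu\ge s$. On the other hand, $w'$ has degree $2s$ and vanishes at the $2(j'-\mu)$ points with $|m|>\mu$. Thus $j'-\mu=s$, and the Jacobi polynomial $P_s^{(0,2\mu)}$ has the same zeros as $P_s$.

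The zeros of $P_s^{(a,b)}$ sum to $s(b-a)/(2s+a+b)$, as follows from its two leading coefficients \cite[\S4.21]{Szego}. The zeros of $P_s$ sum to zero. Therefore $\mu=0$ and $j'=s$. \qed

\end{document}
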